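\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\MBS}{\mathsf{MBS}}
\newcommand{\below}{\trianglelefteq}
\newcommand{\lang}[1]{\mathcal{L}(#1)}
\newcommand{\hardq}{\log(\eps^{-1})/\eps}

\title{A Short Proof of the Trichotomy of Regular Property Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
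\maketitle

\begin{abstract}
A property tester for a language reads a few letters of its input and must tell the words of the language from the words that are $\eps$-far from it. Bathie, Fijalkow and Mascle proved that, for non-adaptive testers with one-sided error, every regular language has query complexity $0$, $\Theta(1/\eps)$ or $\Theta(\hardq)$, and that the number of its minimal blocking sequences decides which. We give a short, self-contained proof of this theorem, including the characterisation. The proof deals with arbitrary automata directly. Both upper bounds come from one greedy scan of the input, and both lower bounds come from one counting lemma. The logarithmic factor is obtained by pumping a single minimal blocking sequence and summing a harmonic series.
\end{abstract}

\section{Introduction}

Property testing, as formulated by Goldreich, Goldwasser and Ron~\cite{GGR}, asks how much of an object one must inspect to tell whether it has a property or is far from all objects that have it. For formal languages, the question goes back to Alon, Krivelevich, Newman and Szegedy~\cite{AKNS}. The object is then a word of length $n$, a query reveals one letter, and the word is $\eps$-far from a language if at least $\eps n$ substitutions are needed to bring it into the language.

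\begin{fact}[From~\cite{AKNS}]
Each regular language has a tester with $\cO(\log^3(\eps^{-1})/\eps)$ queries. Unless long inputs can be decided from their length alone, $\Omega(1/\eps)$ queries are necessary.
\end{fact}

Bathie and Starikovskaya later found the right power of the logarithm for the edit distance.

\begin{fact}[From~\cite{BS}]
For the edit distance, $\cO(\hardq)$ non-adaptive queries suffice for all regular languages, and this is optimal for some regular language.
\end{fact}

Bathie, Fijalkow and Mascle~\cite{BFM} then determined the complexity of every individual regular language under the Hamming distance. They showed that only three behaviours occur, and described each of them in terms of the automaton. Their proof is long: it first settles strongly connected automata, and then needs a separate set of tools to control how components interact. In this article we give a much shorter proof of the same theorem. It relies on no earlier result, not even on the two facts above.

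\subsection{Related work}

Regular languages have also been tested under the edit distance with moves~\cite{MR}, and Ndione, Lemay and Niehren~\cite{NLN} used blocking fragments of the input to test membership for NFAs under the edit distance. For recent bounds on context-free languages, see~\cite{JPR,Strauss}. The only previous proof of the trichotomy that we know of is that of~\cite{BFM}. We always refer to the full version of that paper, which corrects the statement of the conference version.

\subparagraph*{Ideas taken from earlier work.}
Cutting the input greedily and reconnecting the pieces by short walks is the method of Alon et al.~\cite{AKNS}. Sampling factors at many scales is common to~\cite{AKNS,BS,BFM}, and is an instance of Levin's work investment strategy (see~\cite{Goldreich}). Hiding errors at many scales is the idea behind the lower bound of~\cite{BS}. Charging all scales to one query set is a familiar way to exploit non-adaptivity; see~\cite{Bshouty} for a recent use.

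From~\cite{BFM} we take all the notions that occur in the theorem, our two examples, and Lemma~\ref{lem:minimal}, which we reprove. Four devices that we use also appear there: matching a sequence greedily against a chain of components, repeating the terms of a blocking sequence to create distance, replacing a term of a minimal sequence by repeated proper factors, and switching from a walk that reads a prefix of a word to a walk that reads a suffix.

\subsection{Main result and overview of the paper}

Throughout, testers are non-adaptive and have one-sided error (see Section~\ref{sec:prelim}). Let $q_L(n,\eps)$ be the least number of queries with which $L$ can be tested on length $n$ with precision $\eps$, and let $q_L(\eps)=\limsup_{n\to\infty}q_L(n,\eps)$.

\begin{definition}[Trivial, easy and hard languages]
A language $L$ is \emph{trivial} if $q_L(\eps)=0$ for all small enough $\eps$, \emph{easy} if $q_L(\eps)=\Theta(1/\eps)$, and \emph{hard} if $q_L(\eps)=\Theta(\hardq)$.\footnote{Taking $n$ large is what makes the classes disjoint, since for $n\le1/\eps$ even a trivial language has to be decided exactly. Our two $\cO(\cdot)$ bounds hold for all $n$, and our lower bounds hold for all $n\ge\eps^{-2}$ in the relevant residue class.}
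\end{definition}

Informally, a blocking sequence is a list of factors that cannot be read, in the given order, inside the strongly connected components of the automaton. Section~\ref{sec:blocking} gives the exact definition.

\begin{theorem}[Bathie, Fijalkow and Mascle~\cite{BFM}]\label{thm:main}
Let $\Aa$ be an NFA whose language $L$ is infinite, and let $p$ be the least common multiple of the lengths of its simple cycles. Let $R(L)$ be the set of those $r\in\Zp$ for which $L$ has infinitely many words of length $r$ modulo $p$, and let $\MBS_r(\Aa)$ be the set of minimal blocking sequences at residue $r$, up to equivalence. Then:
\begin{enumerate}
\item $L$ is trivial if and only if the sets $\MBS_r(\Aa)$, $r\in R(L)$, are all empty;
\item $L$ is easy if and only if these sets are all finite and not all empty;
\item $L$ is hard if and only if one of them is infinite.
\end{enumerate}
\end{theorem}

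Section~\ref{sec:blocking} describes the sequences that are \emph{not} blocking: they are those whose terms can be read along a chain of components. This description removes the need for the strongly blocking sequences and the left and right effects of~\cite{BFM}.

Section~\ref{sec:upper} gives one tester, with a cap $B$ on the length of the factors that it looks for. No cap gives $\cO(\hardq)$ queries, and a constant cap gives $\cO(1/\eps)$. The analysis treats one chain of components at a time and applies the cap during the scan. In~\cite{BFM}, witnesses are built for all chains simultaneously, and are then shortened and regrouped for the easy case.

Section~\ref{sec:lower} contains the main simplification. The lower bound of~\cite{BFM} builds a hard distribution for strongly connected automata and analyses it with Hoeffding's inequality and Yao's principle. It then isolates one hard component of a general automaton by an iterative procedure, and concludes with a reduction between testers. None of these steps is needed here. We take one minimal blocking sequence and pump \emph{all} its longest terms together, so that no component has to be singled out. The resulting inputs force a tester to put at least $s$ queries in $\Omega(1/(\eps s))$ cells of a fixed partition of the positions, for every $s$ up to order $1/\eps$, and we sum over $s$.

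Section~\ref{sec:easy} obtains the remaining cases from the same lemmas. In particular, the $\Omega(1/\eps)$ bound is the first term of the harmonic sum.

\subparagraph*{Scope of the results.}
The model and the generality are those of~\cite{BFM}: the distance is the Hamming distance, the NFA is arbitrary, and constants may depend on it. That paper also determines the complexity of deciding the class of a given NFA. This is a separate theorem, which we do not revisit.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Words and automata.}
Positions in a word are numbered from $0$, and $u[I]$ is the factor of $u$ on an interval $I$ of positions. We fix $\Aa=(Q,\Sigma,\delta,q_0,F)$, $L$ and $p$ as in Theorem~\ref{thm:main}. A state is \emph{recurrent} if it lies on a cycle, and a strongly connected component (SCC) is recurrent if its states are.

\subparagraph*{Property testing.}
We write $d(u,L)$ for the least Hamming distance from $u$ to a word of $L$ of the same length, or $+\infty$ if there is no such word. A word $u$ of length $n\ge1$ is \emph{$\eps$-far} from $L$ if $d(u,L)\ge\eps n$. An \emph{$\eps$-tester} receives $n$, draws a random set $Z$ of positions without looking at the input, reads the letters at these positions, and accepts or rejects. It must accept each word of $L$ with probability $1$, and reject each $\eps$-far word with probability at least $2/3$. Its number of queries is the largest possible value of $|Z|$. We assume $0<\eps\le1/2$.

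Since a tester knows $n$, the residues of $n$ modulo $p$ can be handled separately. \emph{Until the proof of Theorem~\ref{thm:main} at the end of Section~\ref{sec:easy}, we fix $r\in R(L)$ and consider only inputs of length $n\equiv r\pmod p$.}

\subparagraph*{Positional words and periodicity.}
A \emph{positional word} is a word over $\Zp\times\Sigma$ whose first coordinate increases by one from each letter to the next. For $w\in\Sigma^*$, we write $(x:w)$ for the positional word that spells $w$ and starts with first coordinate $x$. We identify an input $u$ with $(0:u)$, which affects neither distances nor queries.

Consider the automaton with states $Q\times\Zp$, initial state $(q_0,0)$, final states $F\times\{r\}$, and a transition $(q,i)\xrightarrow{(i,a)}(q',i+1)$ whenever $q'\in\delta(q,a)$. Let $\hA$ be its restriction to the states that lie on an accepting run, and let $\rho$ be the number of states of $\hA$. An input belongs to $L$ exactly when $\hA$ accepts it. As $r\in R(L)$, the automaton $\hA$ has a recurrent state. We call $i$ the \emph{phase} of $(q,i)$. The length of a walk is congruent modulo $p$ to the phase of its last state minus that of its first state.

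A \emph{component} is an SCC of $\hA$, and $C\le C'$ means that $C'$ is reachable from $C$. A non-decreasing list of components changes value at most $\rho-1$ times. We say that $C$ \emph{reads} $\mu$ if $\mu$ labels a walk inside $C$. In that case $C$ reads all factors of $\mu$, and $C$ is recurrent if $\mu$ is non-empty.

\begin{lemma}\label{lem:bridge}
Every recurrent state of $\hA$ lies on a closed walk of length $p$; in particular $p\le\rho$. Moreover:
\begin{enumerate}
\item if $q'$ is reachable from $q$ in $\hA$ and one of them is recurrent, then there is a walk from $q$ to $q'$ of any length $g\ge\rho$ that is congruent to the phase of $q'$ minus that of $q$;
\item $L$ has a word of every length $n\ge2\rho$ with $n\equiv r\pmod p$.
\end{enumerate}
\end{lemma}
\begin{proof}
A recurrent state projects to a state on a simple cycle of $\Aa$, whose length divides $p$. Following this cycle for $p$ steps gives the closed walk, which visits all $p$ phases. For the first item, take a shortest walk from $q$ to $q'$; it has length less than $\rho$. For the second, take a shortest accepting run through a recurrent state; it has length less than $2\rho$. In both cases, insert closed walks of length $p$ until the required length is reached.
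\end{proof}

\section{Characterisation of hard languages}

\subsection{Blocking sequences}\label{sec:blocking}

We begin with the definitions of~\cite{BFM}. A \emph{portal} $P$ is a pair of elements $(s,x),(t,y)$ of $Q\times\Zp$ with $s$ and $t$ in the same SCC of $\Aa$. Its language $\lang{P}$ consists of the words $(x:w)$ such that $s\xrightarrow{w}t$ and $x+|w|\equiv y\pmod p$. An \emph{SCC-path} $P_0\xrightarrow{a_1}\cdots\xrightarrow{a_k}P_k$ is a list of portals $P_j=((s_j,x_j),(t_j,y_j))$ in which $x_j=y_{j-1}+1$ and $t_{j-1}\xrightarrow{a_j}s_j$ is a transition between two distinct SCCs, for $1\le j\le k$. Its language is $\lang{P_0}\,(y_0,a_1)\,\lang{P_1}\cdots(y_{k-1},a_k)\,\lang{P_k}$. Let $\Pi_r$ be the finite set of SCC-paths that have an infinite language and satisfy $(s_0,x_0)=(q_0,0)$ and $(t_k,y_k)\in F\times\{r\}$.

\begin{definition}[Blocking sequences~\cite{BFM}]\label{def:blocking}
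A sequence $\sigma=(\mu_1,\dots,\mu_\ell)$ of positional words \emph{blocks} an SCC-path with portals $P_0,\dots,P_k$ if there are indices $i_0\le\dots\le i_k$ such that, for each $j$, no word of $\lang{P_j}$ has $\mu_{i_j}$ as a factor. It is \emph{blocking} if it blocks every element of $\Pi_r$.

We write $\sigma\below(\mu'_1,\dots,\mu'_{\ell'})$ if there are $i_1\le\dots\le i_\ell$ such that each $\mu_j$ is a factor of $\mu'_{i_j}$. Two sequences are \emph{equivalent} if each is below the other in this preorder. A blocking sequence $\sigma$ is \emph{minimal} if every blocking $\tau\below\sigma$ is equivalent to $\sigma$. The set of equivalence classes of minimal blocking sequences is $\MBS_r(\Aa)$.
\end{definition}

The complementary notion is easier to work with. We say that $(\mu_1,\dots,\mu_\ell)$ \emph{fits} if there are components $C_1\le\dots\le C_\ell$ such that $C_i$ reads $\mu_i$ for each $i$. If $\sigma$ fits, then so does every $\tau\below\sigma$.

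\begin{lemma}\label{lem:fit}
A sequence of positional words is blocking if and only if it does not fit.
\end{lemma}
\begin{proof}
A closed walk of $\Aa$, repeated $p$ times, returns to its initial phase. Hence a transition of $\hA$ stays in a component exactly when its projection stays in an SCC of $\Aa$. So if an accepting run of $\hA$ visits the components $D_0<\dots<D_k$, its first and last states in each $D_j$ form the portals $P_j$ of an SCC-path. The elements of $\Pi_r$ are exactly the SCC-paths obtained in this way from the accepting runs that visit a recurrent state. The language $\lang{P_j}$ is the set of labels of walks between two given states of $D_j$. By strong connectivity, its factors are the words read by $D_j$.

Fix such a run and a sequence $\sigma=(\mu_1,\dots,\mu_\ell)$. We claim that exactly one of the following holds:
\begin{enumerate}
\item[(a)] there is a non-decreasing $f\colon\{0,\dots,k\}\to\{1,\dots,\ell\}$ such that $D_j$ does not read $\mu_{f(j)}$, for each $j$;
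\item[(b)] there is a non-decreasing $g\colon\{1,\dots,\ell\}\to\{0,\dots,k\}$ such that $D_{g(i)}$ reads $\mu_i$, for each $i$.
\end{enumerate}
Start from $i=1$ and $j=0$. If $D_j$ reads $\mu_i$, set $g(i)=j$ and increase $i$; otherwise set $f(j)=i$ and increase $j$. When an index leaves its range, one of the two maps is complete. If both maps existed, the non-decreasing map $g\circ f$ of $\{0,\dots,k\}$ would have a fixed point $j$, and $D_j$ would both read and not read $\mu_{f(j)}$. This proves the claim.

Condition (a) says that $\sigma$ blocks the SCC-path of the run. A non-blocking sequence thus satisfies (b) for some run, and so it fits. Conversely, suppose that $\sigma$ fits. Some accepting run visits the components assigned to its non-empty terms, and these components are recurrent. (If there is no such term, take any accepting run through a recurrent state.) This run satisfies (b), since every component reads the empty word, so $\sigma$ is not blocking.
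\end{proof}

We use Lemma~\ref{lem:fit} without further mention. The \emph{height} of a sequence is the greatest length of a term, or $0$ if it has no term. If $\tau\below\sigma$, the height of $\tau$ is at most that of $\sigma$. For $1\le B\le\infty$, we call $\hA$ \emph{$B$-local} if below every blocking sequence there is a blocking sequence of height at most $B$. Note that $\hA$ is always $\infty$-local.

\begin{example}
The language $(a+c)^*(a+b)^*$ has a two-state automaton with $p=1$, whose first component reads $(a+c)^*$ and whose second component reads $(a+b)^*$. A sequence $\sigma$ fails to fit exactly when $(b,c)\below\sigma$. The automaton is thus $1$-local, although each one-term sequence $(ba^kc)$ is blocking and fits as soon as its first or last letter is removed.
\end{example}

\begin{lemma}\label{lem:minimal}
Below every blocking sequence there is a minimal one. If $\MBS_r(\Aa)$ is finite, then $\hA$ is $B$-local for some finite $B$. If it is infinite, then minimal blocking sequences have unbounded height.
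\end{lemma}
\begin{proof}
Let $K$ be the sum of the numbers of portals of the elements of $\Pi_r$, and call a sequence \emph{short} if it has at most $K$ terms. Every blocking sequence has a short blocking subsequence: keep only the terms used in Definition~\ref{def:blocking}. Below a blocking sequence $\sigma$ there are finitely many short blocking sequences; let $\tau$ be minimal among them. Any blocking $\tau'\below\tau$ has a short blocking subsequence $\tau''$, and then $\tau\below\tau''\below\tau'$ by the choice of $\tau$. Hence $\tau$ is a minimal blocking sequence.

The second statement follows, because equivalent sequences have the same height. For the third, each class in $\MBS_r(\Aa)$ contains a short sequence, and there are finitely many short sequences of any given height.
\end{proof}

\subsection{An efficient property tester}\label{sec:upper}

The next theorem contains both upper bounds.

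\begin{theorem}\label{thm:upper}
If $\hA$ is $B$-local, then there is an $\eps$-tester with $\cO(\min(B,\log(\eps^{-1}))/\eps)$ queries. In particular, $\cO(\hardq)$ queries always suffice.
\end{theorem}

We first show that an input made of a few pieces that fit is close to $L$. We then deduce that a far input contains many obstacles to every chain of components.

\begin{lemma}\label{lem:repair}
Let $u=v_0a_1v_1\cdots a_tv_t$ be an input of length $n\ge2\rho$, where the $a_i$ are letters. If $(v_0,\dots,v_t)$ fits, then $d(u,L)<3\rho(t+1)$.
\end{lemma}
\begin{proof}
Erase the letters $a_i$, and the first $\rho$ and last $\rho$ letters of each $v_i$ (all of $v_i$ if $|v_i|\le2\rho$). Fewer than $3\rho(t+1)$ letters are erased. If nothing is left, the second item of Lemma~\ref{lem:bridge} concludes. Otherwise, the non-empty remaining pieces label walks in a non-decreasing list of recurrent components. They are separated from each other, and from both ends of $u$, by gaps of length at least $\rho$. As $u$ is positional and $n\equiv r\pmod p$, each gap has the length modulo $p$ required by the first item of Lemma~\ref{lem:bridge}. We can therefore fill the gaps so as to join the initial state, the successive walks and a final state into one accepting run.
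\end{proof}

\begin{lemma}\label{lem:obstacles}
Assume that $\hA$ is $B$-local. Let $N\ge1$ be an integer, let $u$ be an input of length $n\ge2\rho$ with $d(u,L)\ge3\rho^2N$, and let $D_0<\dots<D_k$ be components. There are families $\Ii_0,\dots,\Ii_k$, each made of $N$ disjoint intervals of length at most $B$, such that $D_j$ does not read $u[I]$ for any $I\in\Ii_j$, and all intervals of $\Ii_j$ lie before all intervals of $\Ii_{j+1}$.
\end{lemma}
\begin{proof}
Fill $\Ii_0,\dots,\Ii_k$ in turn. To add an interval to $\Ii_j$, consider the intervals $I$ of length at most $B$ that lie after all intervals chosen so far and for which $D_j$ does not read $u[I]$. Choose one that ends first.

Suppose that this gets stuck after $t<(k+1)N\le\rho N$ choices. Write $u=v_0a_1v_1\cdots a_tv_t$, where $a_i$ is the last letter of the $i$th chosen interval. For $0\le i\le t$, let $C_i$ be the component in use during the search for the $(i+1)$th interval. Then $C_0\le\dots\le C_t$, and by the greedy rule $C_i$ reads every factor of $v_i$ of length at most $B$. So every sequence of height at most $B$ below $(v_0,\dots,v_t)$ fits. By $B$-locality, $(v_0,\dots,v_t)$ itself fits. Lemma~\ref{lem:repair} now gives $d(u,L)<3\rho(t+1)\le3\rho^2N$, a contradiction.
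\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $n<3\rho^2/\eps$, the tester reads the whole input. Otherwise it sets $M=\lceil18\rho^3/\eps\rceil$ and proceeds as follows.
\begin{enumerate}
\item In round $i=1,\dots,M$, pick a position $x_i$ uniformly and independently, and query all positions at distance less than $\min(B,M/i)$ from $x_i$.
\item Accept if and only if some word of $L$ of length $n$ agrees with all the answers.
\end{enumerate}
This tester is non-adaptive and accepts every word of $L$. It makes at most $\sum_{i=1}^M3\min(B,M/i)\le3M\min(B,1+\ln M)$ queries.

Let $u$ be $\eps$-far from $L$, and let $N=\lfloor\eps n/(3\rho^2)\rfloor\ge\eps n/(6\rho^2)$. Applying Lemma~\ref{lem:obstacles} to each chain of components gives at most $\rho2^\rho$ families in total. Let $\Ii$ be one of them. Round $i$ queries all of $I\in\Ii$ whenever $x_i\in I$ and $i\le M/|I|$. Let $\theta_i$ be the probability that these two conditions hold for some $I\in\Ii$. As the intervals are disjoint,
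\[
\sum_{i=1}^M\theta_i=\sum_{I\in\Ii}\left\lfloor\frac{M}{|I|}\right\rfloor\frac{|I|}{n}\ \ge\ \sum_{I\in\Ii}\frac{M-|I|}{n}\ \ge\ \frac{NM}{n}-1\ \ge\ 3\rho-1 .
\]
The probability that no interval of $\Ii$ is fully queried is thus at most $\prod_i(1-\theta_i)\le e^{1-3\rho}$. Since $\rho2^\rho e^{1-3\rho}\le2e^{-2}<1/3$, with probability at least $2/3$ every family has a fully queried interval.

In that event the tester rejects. Indeed, suppose that some $v\in L$ of length $n$ agrees with the answers, and let $D_0<\dots<D_k$ be the components visited by an accepting run on $v$. The families of this chain provide successive intervals $I_0,\dots,I_k$ such that $D_j$ does not read $u[I_j]=v[I_j]$. By induction on $j$, the run has left $D_0,\dots,D_j$ once it has read $v[I_j]$. For $j=k$ this is absurd.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
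If $\MBS_r(\Aa)$ is infinite, then for all small enough $\eps$, every $\eps$-tester makes $\Omega(\hardq)$ queries on each length $n\ge\eps^{-2}$ with $n\equiv r\pmod p$.
\end{theorem}

The proof uses blocking sequences whose terms look like loops to anyone who reads only a few of their letters.

\begin{definition}[Fake loops and decoys]
Let $s\ge0$ be an integer and $q$ a recurrent state of $\hA$. A non-empty positional word $w$ that starts at the phase of $q$ is an \emph{$s$-fake loop at $q$} if, for every set of at most $s$ positions of $w$, some closed walk at $q$ of length $|w|$ has a label that agrees with $w$ on this set. In particular, $p$ divides $|w|$.

An \emph{$s$-decoy} is a blocking sequence $(w_1,\dots,w_\ell)$ in which each $w_i$ is an $s$-fake loop at some state $q_i$, and each $q_{i+1}$ is reachable from $q_i$. Its \emph{size} is $|w_1|+\dots+|w_\ell|$.
\end{definition}

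\begin{example}[Repeated parity]
Let $E$ be the set of words over $\{a,b\}$ with an even number of $b$'s, and consider $(a+b+cEd)^*$, ignoring phases. The word $ca^sbd$ occurs in no word of this language. However, any $s$ positions miss one of its $s+1$ inner letters, and flipping that letter gives a word of $cEd$. So $(ca^sbd)$ is an $s$-decoy of size $s+3$.
\end{example}

\subsubsection{Constructing decoys}

\begin{lemma}\label{lem:decoy}
If $\MBS_r(\Aa)$ is infinite, then for every $s\ge0$ there is an $s$-decoy of size $\cO(s+1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:minimal}, we can fix, independently of $s$, a minimal blocking sequence $\sigma=(\mu_1,\dots,\mu_\ell)$ of height $h\ge2^{\rho^2}+2$. Deleting its empty terms gives an equivalent sequence, so we assume that it has none. Call a term \emph{long} if it has length $h$, and write each long term as $\mu_i=a_i\nu_ib_i$, where $a_i$ and $b_i$ are letters.

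\emph{Choosing the components.}
Replace each long term $\mu_i$ by $\rho$ consecutive copies of the pair of terms $a_i\nu_i,\ \nu_ib_i$. The new sequence is below $\sigma$ and has smaller height, so by minimality it fits. The corresponding list of components changes value at most $\rho-1$ times. Hence, for each long term, one of its $\rho$ pairs is read by a single component. We obtain recurrent components $C_1\le\dots\le C_\ell$ such that $C_i$ reads both $a_i\nu_i$ and $\nu_ib_i$ if $\mu_i$ is long, and $C_i$ reads $\mu_i$ otherwise.

\emph{Pumping the long terms.}
For a word $v$, let $\Delta(v)$ be the set of pairs of states $(q,q')$ of $\hA$ such that $q\xrightarrow{v}q'$. Then $\Delta(vv')$ is determined by $\Delta(v)$ and $\Delta(v')$, and a component $C$ reads $v$ exactly when $\Delta(v)$ meets $C\times C$. For a long term $\mu_i$, the word $\nu_i$ has more than $2^{\rho^2}$ prefixes. So $\nu_i=xyz$ with $y$ non-empty and $\Delta(x)=\Delta(xy)$. Put
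\[
\nu'_i=xy^{(s+1)\rho}z\qquad\text{and}\qquad\mu'_i=a_i\nu'_ib_i .
\]
Since $\Delta(\nu'_i)=\Delta(\nu_i)$, the component $C_i$ reads $a_i\nu'_i$ and $\nu'_ib_i$. These two overlapping words are therefore positional, and so is $\mu'_i$. For the other terms put $\mu'_i=\mu_i$. We have $\Delta(\mu'_i)=\Delta(\mu_i)$ for all $i$, so $(\mu'_1,\dots,\mu'_\ell)$ is still blocking.

\emph{Closing the loops.}
If $\mu_i$ is not long, extend a walk of $C_i$ labelled $\mu_i$ by a shortest walk back to its first state $q_i$. The resulting label $w_i$ is a true loop at $q_i$, hence an $s$-fake loop.

If $\mu_i$ is long, take a first walk of $C_i$ labelled $a_i\nu'_i$, and let $q_i$ be its first state. Take a second walk of $C_i$ labelled $\nu'_ib_i$, and extend it by a shortest walk to $q_i$, labelled $\beta_i$. We claim that $w_i=a_i\nu'_ib_i\beta_i$ is an $s$-fake loop at $q_i$. As $|\nu'_i|\ge(s+1)\rho$, any set of at most $s$ positions of $w_i$ misses some block of $\rho$ consecutive positions of $\nu'_i$. Follow the first walk before this block and the second walk after it. The two states to be joined lie in $C_i$, and their phases differ by $\rho$ modulo $p$, so Lemma~\ref{lem:bridge} joins them in exactly $\rho$ steps. This gives a closed walk at $q_i$ whose label agrees with $w_i$ outside the block.

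The sequence $(w_1,\dots,w_\ell)$ is above $(\mu'_1,\dots,\mu'_\ell)$, so it is blocking. It is thus an $s$-decoy, and its size is $\cO(s+1)$ because $\sigma$ is fixed.
\end{proof}

\subsubsection{Counting queries}

Fix $\eps\le1/(2\rho)$, a length $n\ge\eps^{-2}$, and an $\eps$-tester with random query set $Z$. Let $N=\lceil\eps n\rceil+\rho$ and $m=\lfloor n/N\rfloor$. Since $\eps n\ge1/\eps\ge\rho+1$, we have $\eps n\le N\le2\eps n$, and therefore
\begin{equation}\label{eq:m}
\lfloor1/(2\eps)\rfloor\le m\le1/\eps\le N .
\end{equation}
Divide the first $mN$ positions into $m$ intervals of length $N$, called \emph{cells}. Let $H_s$ be the expected number of cells that contain more than $s$ elements of $Z$. Because the tester is non-adaptive, $H_s$ does not depend on the input.

\begin{lemma}\label{lem:count}
If there is a $2s$-decoy of size $S$, then $H_s\ge\frac23\lfloor m/(4S)\rfloor$.
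\end{lemma}
\begin{proof}
There are $\lfloor m/(4S)\rfloor$ disjoint windows of $4S$ consecutive cells. It suffices to show that each such window $W=[x,x+4SN)$ has, with probability at least $2/3$, a cell with more than $s$ queries. To do so, we hide $N$ copies of every term of the decoy inside $W$.

\emph{The input.}
Let $(w_1,\dots,w_\ell)$ be the decoy and $q_1,\dots,q_\ell$ its states; note that $1\le\ell\le S$. Let $z_0,\dots,z_\ell$ label shortest walks from the initial state to $q_1$, from each $q_i$ to $q_{i+1}$, and from $q_\ell$ to a final state. Let $e$ and $f$ label closed walks of length $p$ at $q_1$ and at $q_\ell$. Consider the positional word
\[
u=z_0\;e^{\alpha}\;w_1^N\,z_1\,w_2^N\cdots z_{\ell-1}\,w_\ell^N\;f^{\alpha'}\,z_\ell .
\]
Let $n'$ be its length when $\alpha=\alpha'=0$. Then $n'\equiv r\pmod p$, and as $p\le\rho\le N$ we have $n'+p\le SN+(\ell+2)\rho\le4SN$. Take $\alpha=\lceil x/p\rceil$. Then $x\le p\alpha$ and $p\alpha+n'\le x+4SN\le n$. So all copies of the $w_i$ lie in $W$, and we can choose an integer $\alpha'\ge0$ such that $|u|=n$.

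\emph{The input is $\eps$-far from $L$.}
Suppose that some $v\in L$ of length $n$ differs from $u$ in fewer than $\eps n$ positions. At least $\rho$ copies of each $w_i$ are then intact in $v$. An accepting run on $v$ changes component at most $\rho-1$ times, so for each $i$ it reads an intact copy of $w_i$ inside one component. The decoy therefore fits, a contradiction.

\emph{Rejecting it takes more than $s$ queries in some cell of $W$.}
Suppose that $Z$ has at most $s$ elements in each cell of $W$. A copy of $w_i$ has length at most $S\le m\le N$, so it meets at most two cells and receives at most $2s$ queries. Replace each copy of each $w_i$ by the label of a closed walk at $q_i$ that has the same length and agrees with it on these queries. The result is a word of $L$ that agrees with $u$ on $Z$. With probability $1$, the random choices of the tester make it accept all of the finitely many words of $L$ of length $n$, and with such choices it also accepts $u$. Since $u$ is rejected with probability at least $2/3$, the supposition fails with probability at least $2/3$.
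\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:decoy}, there is a constant $c$ such that for every $s\ge0$ there is a $2s$-decoy of size at most $c(s+1)$. A cell with $t$ queries has more than $s$ queries for exactly $t$ values of $s\ge0$. Hence Lemma~\ref{lem:count} and~\eqref{eq:m} give
\[
\mathbb{E}\,|Z|\ \ge\ \sum_{s\ge0}H_s\ \ge\ \frac23\sum_{s\ge0}\left\lfloor\frac{m}{4c(s+1)}\right\rfloor=\Omega(m\log m)=\Omega(\hardq).\qedhere
\]
\end{proof}

\section{Trivial and easy languages}\label{sec:easy}

\subsection{Upper bound for easy languages}

\begin{corollary}\label{cor:easy}
If $\MBS_r(\Aa)$ is finite, then there is an $\eps$-tester with $\cO(1/\eps)$ queries.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:upper} with the finite $B$ given by Lemma~\ref{lem:minimal}.
\end{proof}

\subsection{Separation between trivial and easy languages}

\begin{corollary}\label{cor:trivial}
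If $\MBS_r(\Aa)$ is empty, then no query is needed on lengths $n\ge3\rho/\eps$. Otherwise, for all small enough $\eps$, every $\eps$-tester makes $\Omega(1/\eps)$ queries on each length $n\ge\eps^{-2}$.
\end{corollary}
\begin{proof}
If $\MBS_r(\Aa)$ is empty, then by Lemma~\ref{lem:minimal} every sequence fits. For an input $u$ of length $n\ge3\rho/\eps$, Lemma~\ref{lem:repair} with $t=0$ gives $d(u,L)<3\rho\le\eps n$. No input is $\eps$-far, so the tester can always accept.

Otherwise, take a blocking sequence and a recurrent state $q$. Pad each term on both sides into a non-empty positional word that starts at the phase of $q$ and has length divisible by $p$. The sequence remains blocking. Its terms are now $0$-fake loops at $q$, because $q$ lies on a closed walk of length $p$. It is thus a $0$-decoy of constant size, and Lemma~\ref{lem:count} and~\eqref{eq:m} give $\mathbb{E}\,|Z|\ge H_0=\Omega(1/\eps)$.
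\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We now let the residue vary. Only finitely many words of $L$ have a length whose residue is outside $R(L)$. On these residues, a tester reads inputs of bounded length entirely and rejects longer ones without any query. For the residues $r\in R(L)$, there are three cases.
\begin{itemize}
\item If all the sets $\MBS_r(\Aa)$ are empty, then $L$ is trivial by Corollary~\ref{cor:trivial}.
\item If all are finite and one is non-empty, then $L$ is easy by Corollaries~\ref{cor:easy} and~\ref{cor:trivial}.
\item If one is infinite, then $L$ is hard by Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{itemize}
The three hypotheses cover all possibilities and the three conclusions exclude each other, so each implication is an equivalence.
\end{proof}

\section{Conclusion}

The trichotomy comes down to the height of minimal blocking sequences. When the height is bounded, a greedy scan finds short obstacles in every far input. When it is unbounded, one sufficiently high sequence can be pumped into a decoy at every scale. Our lower bound uses one-sided error to force acceptance whenever the answers are consistent with the language, and it uses non-adaptivity to charge all windows and all scales to the same query set. The second assumption cannot be dropped, since the repeated parity language is hard and yet has an adaptive tester with $\cO(1/\eps)$ queries~\cite{BFM}. We leave open whether equally short arguments can classify regular languages for adaptive or two-sided testers.

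\begin{thebibliography}{10}

\bibitem{AKNS}
N.~Alon, M.~Krivelevich, I.~Newman and M.~Szegedy.
Regular languages are testable with a constant number of queries.
\emph{SIAM Journal on Computing}, 30(6), 2001.

\bibitem{BFM}
G.~Bathie, N.~Fijalkow and C.~Mascle.
The trichotomy of regular property testing.
In \emph{ICALP 2025}, LIPIcs 334, article 141. Full version: arXiv:2504.19152.

\bibitem{BS}
G.~Bathie and T.~Starikovskaya.
Property testing of regular languages with applications to streaming property testing of visibly pushdown languages.
In \emph{ICALP 2021}, LIPIcs 198, article 119.

\bibitem{Bshouty}
N.~H. Bshouty.
Nonadaptive one-sided testing of binary rank.
arXiv:2611.14163, 2026.

\bibitem{Goldreich}
O.~Goldreich.
On multiple input problems in property testing.
ECCC report TR13-067, 2013.

\bibitem{GGR}
O.~Goldreich, S.~Goldwasser and D.~Ron.
Property testing and its connection to learning and approximation.
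\emph{Journal of the ACM}, 45(4), 1998.

\bibitem{JPR}
T.~Jackman, D.~Palit and S.~Raskhodnikova.
Query complexity of testing structured parenthesis languages.
arXiv:2609.37431, 2026.

\bibitem{MR}
F.~Magniez and M.~de~Rougemont.
Property testing of regular tree languages.
\emph{Algorithmica}, 49(2), 2007.

\bibitem{NLN}
A.~Ndione, A.~Lemay and J.~Niehren.
Approximate membership for regular languages modulo the edit distance.
\emph{Theoretical Computer Science}, 487:37--49, 2013.

\bibitem{Strauss}
H.~Strauss.
Near-optimal bounds for testing residual-string equality and parenthesis languages.
arXiv:2609.35746, 2026.

\end{thebibliography}

\end{document}
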